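\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Anomalous relaxation in elastic media: from aftershocks to compressed exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Compressed exponential relaxation, $\ln C\propto -t^\beta$ with $\beta>1$, is usually attributed to the elastic strain created by slow, independent rearrangements. This mechanism gives $\beta=3/2$, but only at times shorter than the duration of one event. We treat the same elastic model when rearrangements trigger one another, after a delay distributed as $\tau^{-1-\mu}$ with $0<\mu<1$. Close to the critical branching ratio, we prove that the relaxation is a compressed exponential with $\beta=1+\mu$ for $\mu<1/2$, $\beta=(2-\mu)/(2-2\mu)$ for $1/2<\mu<2/3$, and $\beta=2$ for $\mu>2/3$. The scaling is ballistic for $\mu>1/2$. For $\mu=1/2$ we find $\ln C\propto-(qt)^{3/2}\sqrt{\ln t}$, with an explicit prefactor. These laws hold even when the events and the elastic response are instantaneous, in a time window that diverges at the critical point.
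\end{abstract}

\section{Introduction}

When particles diffuse, a density modulation of wavevector $q$ relaxes exponentially. In a disordered material one expects a mixture of relaxation rates, and hence a decay slower than exponential. Many gels and glasses do the opposite \cite{Cip,Duri,Caronna,Ruta}. Their correlation function is a \textit{compressed exponential},
\begin{equation}\label{kww}
C(q,t)=\exp\left[-(t/t_q)^\beta\right],\qquad \beta>1,
\end{equation}
with $\beta$ often close to $3/2$ and a relaxation time that is often ballistic, $t_q\propto 1/q$.

The standard explanation was proposed by Cipelletti et al.\ \cite{Cip} and made quantitative by Bouchaud and Pitard \cite{BP}. It is the central result of Bouchaud's review \cite{Review}. Each local rearrangement acts as a force dipole, whose displacement field decays as the inverse square of the distance. If the events are independent and each lasts a time $\theta$, then $\Xi\equiv-\ln C$ grows as $(qt)^{3/2}$ at short times. A $(qt)^{5/4}$ regime may follow while the strain spreads through the medium. Once $t$ exceeds both $\theta$ and the propagation time, one finds $\Xi\propto q^{3/2}t$, a simple exponential. The compressed decay is thus a transient, which reflects the time course of a single event.

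This picture has been developed in several directions. Duri and Cipelletti \cite{Duri} obtained effective exponents between $1$ and $3/2$ from a Poisson number of jumps, assumed to add up ballistically. Simulations of elastoplastic models \cite{Ferrero,Rodriguez} include interactions between events, but the compressed regime found there still ends at about the duration of one event. Trachenko and Zaccone \cite{TZ} attributed compressed decay to a feedback between events, using a rate equation with no spatial structure. Most recently, Cao and Wolynes \cite{CW} derived a variable exponent from the propagation of strain in a viscoelastic medium. Their source regions are independent, and their compressed regime occupies a finite window set by the growth of the strain front.

Rearrangements, however, often come in correlated sequences. This is seen in aging gels \cite{Filiberti}, and in models of creep where the sequences resemble earthquake aftershocks \cite{Castellanos}. Bouchaud and Pitard themselves remarked that one slow collapse might consist of many successive events. The aim of this paper is to compute $C(q,t)$ in their elastic model when events trigger one another. Near the point where the cascade becomes self-sustained, we find that slow events are no longer needed, that the compressed decay extends to arbitrarily long times, and that every exponent $1<\beta\le 2$ can occur. To our knowledge, these laws have not been obtained before.

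\section{Triggered rearrangements in elastic media}

\subsection{The model}

We work in three dimensions with the overdamped elasticity of \cite{BP,Review}. Event $j$ takes place at position $x_j$ and time $t_j$, and creates a force dipole described by a $3\times3$ matrix $P_j$. The displacement field obeys
\begin{equation}\label{motion}
\frac1D\frac{\partial u}{\partial t}=\Delta u+4\pi\sum_j r(t-t_j)\,P_j\nabla\delta(x-x_j),
\end{equation}
where $r(s)$ increases from $0$ to $1$ between $s=0$ and $s=\theta$. We allow $\theta=0$ (instantaneous events) and $D=\infty$ (instantaneous response). The $P_j$ are identically distributed, independent of each other and of the $x_j,t_j$, and have a finite second moment. Their mean is $v$ times the identity, with $v>0$, so that events contract the medium on average. The dipoles of \cite{BP,Review} are $P_j=v_0\,e_j\otimes e_j$ with $e_j$ a uniformly random unit vector, for which $v=v_0/3$. The correlation function is
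\begin{equation}\label{defC}
C(q,t)=e^{-\Xi(q,t)}=\Big\langle \exp\big[\,i\,q\cdot\big(u(0,t/2)-u(0,-t/2)\big)\big]\Big\rangle .
\end{equation}
The sum over events converges only conditionally. As usual, we perform it in a ball centred at the origin and let the radius go to infinity.

The new ingredient is the statistics of the events. Spontaneous events form a Poisson process with rate $(1-n)\rho$ per unit volume and time. Every event, spontaneous or not, triggers a Poisson number of further events, with mean $n<1$. The total rate is then $\rho$, and $n=0$ is the model of \cite{BP,Review}. A triggered event is shifted from its parent by a vector $y$ and a delay $\tau>0$, all these variables being independent. The vector $y$ has an even probability density $w$, with $\langle y_\alpha y_{\alpha'}\rangle=2a^2\delta_{\alpha\alpha'}$. The delay has a density $\Psi$ with a broad tail:
\begin{equation}\label{tail}
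\int_\tau^\infty \Psi(\tau')\,d\tau'\simeq\frac{1}{\Gamma(1-\mu)}\Big(\frac{\tau_0}{\tau}\Big)^{\mu}\qquad(\tau\to\infty),\qquad 0<\mu<1 .
\end{equation}
Here and below, $\simeq$ means that the ratio of the two sides tends to one. Equation (\ref{tail}) is the Omori law of aftershocks. It is also the law of activation over exponentially distributed barriers, with $\mu=T/T_g$, which underlies the trap model of \textit{stretched} relaxation \cite{Monthus,Review}. We choose units such that $a=\tau_0=1$, take the wavevector along the first axis, and write $Q=qv$.

The events form a Hawkes process \cite{Hawkes}, of the type used in seismology \cite{HS}. A good deal is known about such processes near $n=1$. The special role of $\mu=1/2$ appears in \cite{BM,JR,Jusselin}. The characteristic functional of the scaling limit obeys a fractional Riccati equation \cite{ElEuch}, and space-time scaling limits have recently been constructed by Gao, Wang and Zhu \cite{GWZ}. The latter describe the events in bounded regions of space-time. Here we must sum a singular and non-integrable elastic kernel over a stationary process with an infinite past, and we give a self-contained derivation.

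\subsection{A scaling argument}

The exponents can be guessed from a heuristic argument, on which the proofs do not rely. For $n$ close to one, the events can be grouped into bursts spanning $m$ generations, for any $m$ up to $1/(1-n)$. Such a burst contains about $m^2$ events, lasts a time $S=m^{1/\mu}$, and has a size $\sqrt m$. Bursts occur at a rate $\rho/m^2$ per unit volume.

During a lag $t\le S$, a fraction $t/S$ of the burst takes place. At a distance $R\ge\sqrt m$ this creates a phase $Qm^2t/(SR^2)$, which is of order one when
\begin{equation}\label{guess}
R^2\sim Q\,t\,S^{2\mu-1}.
\end{equation}
The number of active bursts within this distance of the tracer is $(\rho/m^2)R^3S\sim\rho\,QtR$. This estimates $\Xi$, provided we choose the bursts with the largest $R$. For $\mu<1/2$ these are the shortest ones, $S\sim t$, and $\Xi\sim\rho\,Q^{3/2}t^{1+\mu}$. For $\mu>1/2$, $R$ grows with $S$ until it is overtaken by the size of the burst. This happens for $S\sim(Qt)^{1/(1-\mu)}$, which is much larger than $t$. Still larger bursts each create a small phase, with a total variance $\rho(Qt)^2m^{3/2-1/\mu}$. They take over when $\mu>2/3$.

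\subsection{The four regimes}

Our result is the following. We keep $q$, $D$, $r$, $w$, $\Psi$ and the law of the dipoles fixed, and let $t$ and $n$ vary in any way compatible with the stated conditions. The ratio $\Xi/\rho$ does not depend on $\rho$.

\medskip\noindent
(i) For $0<\mu<1/2$, when $t\to\infty$ and $(1-n)\,t^{\mu}\to0$,
\begin{equation}\label{res1}
\Xi\simeq A_\mu\,\rho\,Q^{3/2}\,t^{1+\mu}.
\end{equation}
(ii) For $\mu=1/2$, when $t\to\infty$ and $(1-n)\,t\ln t\to0$,
\begin{equation}\label{res2}
\Xi\simeq \frac{2\pi^{3/2}}{5}\,\rho\,(Qt)^{3/2}\sqrt{\ln t}.
\end{equation}
(iii) For $1/2<\mu<2/3$, when $t\to\infty$ and $(1-n)\,t^{\mu/(1-\mu)}\to0$,
\begin{equation}\label{res3}
\Xi\simeq A_\mu\,\rho\,(Qt)^{(2-\mu)/(2-2\mu)}.
\end{equation}
(iv) For $2/3<\mu<1$, when $t\ge1$ and $(1-n)\,t^{\mu/(1-\mu)}\to0$,
\begin{equation}\label{res4}
\Xi\simeq A_\mu\,\rho\,(1-n)^{1/\mu-3/2}\,(Qt)^{2}.
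\end{equation}
The constants $A_\mu$ are finite, strictly positive, and depend on $\mu$ only.

\medskip
Several consequences are worth spelling out.
\begin{itemize}
\item Neither $\theta$ nor $D$ appears in these laws. In particular they hold for $\theta=0$ and $D=\infty$, where independent events give a simple exponential at all times.

\item For rare events they describe the \textit{whole} decay. Let $t_q$ be the time at which the right-hand side equals one. Let $\rho\to0$ and $n\to1$ in such a way that $t_q\to\infty$ within the stated window. Then $C(q,ct_q)\to\exp(-c^\beta)$ for every $c>0$, with
\begin{equation}\label{beta}
\beta=1+\mu\ \ \big(\mu\le\tfrac12\big);\qquad
\beta=\frac{2-\mu}{2-2\mu}\ \ \big(\tfrac12\le\mu<\tfrac23\big);\qquad
\beta=2\ \ \big(\mu>\tfrac23\big).
\end{equation}
The dependence on $q$ shows that the displacement then follows an isotropic stable law of index $\max(3/2,\beta)$.

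\item For $\mu>1/2$ the decay depends only on $qt$, while for $\mu<1/2$ one has $t_q\propto q^{-3/(2\beta)}$. The exponent of $t_q$ is therefore fixed by $\beta$, with no free parameter.

\item Criticality and a net contraction are both necessary. If $n<1$ is held fixed, or if $v=0$, then $\Xi$ grows at most linearly with $t$, see Eq.~(\ref{linear}) below.
\end{itemize}

\section{From clusters to the correlation function}

We now prove Eqs.~(\ref{res1})--(\ref{res4}). The idea is to compute all the moments of the phase created by one cluster for a smooth kernel, and then to approximate the elastic kernel by smooth ones. We write $K$ for a constant that may change from line to line, but does not depend on $t$, $n$, $\rho$, or on the cut-offs and test functions used below. Fourier transforms are defined by $\hat f(k,\omega)=\int e^{-ik\cdot x-i\omega s}f(x,s)\,d^3x\,ds$, and $\sinc x=\sin x/x$.

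\subsection{Moments of a cluster}

A spontaneous event and its descendants form a \textit{cluster}, which is finite because $n<1$. By construction the clusters form a Poisson process \cite{Hawkes}. Its intensity is $\rho\nu$, where $\nu$ is $(1-n)$ times the law of a cluster started at $(x,s)$, integrated over $(x,s)$. Given a function $f(x,s,P)$, we denote its average over $P$ by a bar, and its sum over the events of one cluster by $F=\sum_jf(x_j,t_j,P_j)$. The density of events under $\nu$ is one, so that
\begin{equation}\label{first}
\int|F|\,d\nu\le\int\overline{|f|}\;d^3x\,ds .
\end{equation}

Let $\cT h(x,s)=\langle h(x+y,s+\tau)\rangle$ be the average over one triggering step. This operator multiplies Fourier transforms by $\hat w(k)\chi(\omega)$, where $\chi(\omega)=\langle e^{i\omega\tau}\rangle$. Near the origin $1-\hat w\simeq k^2$, and Eq.~(\ref{tail}) implies the standard expansion $1-\chi\simeq(-i\omega)^\mu$ \cite{Pitman}. We set
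\begin{equation}\label{Mbound}
M(k,\omega)=\frac1{1-n\hat w(k)\chi(\omega)},\qquad |M|\le K+\frac{K}{1-n+k^2+|\omega|^\mu}.
\end{equation}
The bound holds near the origin because $\mathrm{Re}\,(-i\omega)^\mu=\cos(\pi\mu/2)|\omega|^\mu$. It holds elsewhere because $w$ and $\Psi$ are densities, so that $|\hat w\chi|$ stays away from one.

Suppose first that $f$ is bounded, integrable and independent of $P$. Let $e^{h(x,s)}$ be the mean of $e^{\lambda F}$ for a cluster started at $(x,s)$. The cluster size has an exponential tail, so $h$ is analytic near $\lambda=0$, uniformly in $(x,s)$. Conditioning on the first generation gives the usual branching equation
\begin{equation}
h=\lambda f+n\cT(e^h-1).
\end{equation}
Expanding $h=\sum_{p\ge1}\lambda^ph_p$ and $e^h-1-h=\sum_{p\ge2}\lambda^pg_p$, we get
\begin{equation}\label{rec}
\hat h_1=M\hat f,\qquad \hat h_p=(M-1)\hat g_p,\qquad
g_p=\sum_{l=2}^p\frac1{l!}\sum_{p_1+\dots+p_l=p}h_{p_1}\cdots h_{p_l}.
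\end{equation}
All these functions are bounded and integrable, by induction. For $p\ge2$ the mean of $F^p$ is $p!\,(h_p+g_p)$, and $(1-n)M(0,0)=1$. Hence
\begin{equation}\label{moments}
\int F^p\,d\nu=p!\int g_p\;d^3x\,ds\qquad(p\ge2).
\end{equation}
For $p=2$ we can restore the dependence on $P$ by conditioning on the positions and times of the events:
\begin{equation}\label{second}
\int F^2\,d\nu=\int\frac{d^3k\,d\omega}{(2\pi)^4}\,|M|^2\,\big|\hat{\bar f}\,\big|^2+\int\overline{(f-\bar f)^2}\;d^3x\,ds .
\end{equation}
Since $|M|\le1/(1-n)$, this extends by continuity to every square integrable $f$.

\subsection{Near field and far field}

Let $G_\sigma(x)=(4\pi\sigma)^{-3/2}e^{-x^2/4\sigma}$ be the heat kernel. Solving Eq.~(\ref{motion}), we find that an event $(x,s,P)$ contributes to the phase in Eq.~(\ref{defC}) an amount
\begin{equation}\label{kernel}
f(x,s,P)=-4\pi\int_0^\infty d\sigma\;q\cdot P\nabla G_\sigma(x)\;W(s+\sigma/D),
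\end{equation}
with $W(s)=r(t/2-s)-r(-t/2-s)$. From now on $f$ and $F$ refer to this kernel. The function $W$ is non-negative, and $\hat W(\omega)=t\sinc(\omega t/2)\,\vartheta(\omega)$, where $\vartheta(\omega)=\int e^{i\omega s}dr(s)$ has modulus at most one.

Given a length $\ell$, we split $f=f^<+f^>$ according to whether $\sigma<\ell^2$ or $\sigma>\ell^2$. The Fourier transform of the far field is
\begin{equation}\label{far}
\hat f^>=-4\pi i\,(q\cdot Pk)\,\hat W(\omega)\,\frac{e^{-\ell^2(k^2-i\omega/D)}}{k^2-i\omega/D}.
\end{equation}
Using $\int|\nabla G_\sigma|\,d^3x=K\sigma^{-1/2}$ for the near field and Plancherel's identity for the far field, we obtain
\begin{equation}\label{split}
\int\overline{|f^<|}\;d^3x\,ds\le Kqt\ell,\qquad \int\overline{(f^>)^2}\;d^3x\,ds\le \frac{Kq^2t}{\ell}.
\end{equation}

Let $N$ be a normalisation, to be chosen shortly, and let $\|\cdot\|_p$ be the $L^p$ norms for the measure $\tilde\nu=\nu/N$. For any function $X$ of a cluster, put $\cE(X)=\int(1-\cos X)\,d\tilde\nu=\frac12\|e^{iX}-1\|_2^2$. Then
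\begin{equation}\label{triangle}
\Big|\sqrt{\cE(X)}-\sqrt{\cE(Y)}\Big|\le\sqrt{\cE(X-Y)},\qquad
\cE(X)\le\min\Big(\|X\|_1,\ \tfrac12\|X\|_2^2\Big).
\end{equation}
If $f$ is restricted to a ball, it is integrable, and the exponential formula for Poisson processes gives $\Xi=\rho\int(1-e^{iF})\,d\nu$. The imaginary part vanishes, because $x\to-x$ preserves $\nu$ and reverses the sign of $F$. As the ball grows, $F^<$ converges in $L^1$ and $F^>$ converges in $L^2$, by Eqs.~(\ref{first}), (\ref{second}) and (\ref{split}). Equation (\ref{triangle}) then shows that the limit exists, and that exactly
\begin{equation}\label{exact}
\Xi(q,t)=\rho\int(1-\cos F)\,d\nu=\rho\,N\,\cE(F).
\end{equation}

We also have $\cE(F)\le2\|F^<\|_1+\|F^>\|_2^2$. Using only $|M|\le1/(1-n)$ and optimising over $\ell$, we get the bound announced above, valid for all $t$ and also for $v=0$:
\begin{equation}\label{linear}
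\Xi\le K\rho\,q^{3/2}\,t\,\Big(1+\frac{v}{1-n}\Big).
\end{equation}

\subsection{Smooth kernels}\label{smooth}

In each regime we choose a time $S$, a number of generations $m=S^\mu$, a length $R$ and the normalisation $N$ as follows:
\begin{equation}\label{scales}
\begin{array}{c|c|c|c|c}
 & S & R^2 & N & 1/M_\infty\\ \hline
\text{(i)} & t & Qm^2 & QtR & (-i\omega)^\mu\\
\text{(ii)} & t & Qt\ln t & QtR & \\
\text{(iii)} & (Qt)^{1/(1-\mu)} & m & QtR & k^2+(-i\omega)^\mu\\
\text{(iv)} & (1-n)^{-1/\mu} & m & RS/m & 1+k^2+(-i\omega)^\mu
\end{array}
\end{equation}
In all cases $S,m,R\to\infty$ and $n\to1$. In regimes (i)--(iii), $\rho N$ is the announced value of $\Xi$ without its numerical prefactor. Put $\epsilon=m/R^2$ and $M_t(k,\omega)=M(k/R,\omega/S)/m$. Uniformly on bounded sets,
\begin{equation}\label{Mt}
1/M_t=m(1-n)+(1+o(1))\,\epsilon k^2+(1+o(1))(-i\omega)^\mu .
\end{equation}

We call \textit{test function} a real function $\varphi(x,s)$ whose Fourier transform is smooth and compactly supported. We associate with it the kernel
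\begin{equation}
f_\varphi(x,s)=\frac N{R^3S}\,\varphi\Big(\frac xR,\frac sS\Big),\qquad\text{so that}\qquad \hat f_\varphi\Big(\frac kR,\frac\omega S\Big)=N\hat\varphi(k,\omega),
\end{equation}
and the corresponding cluster sum $F_\varphi$.

We leave regime (ii) aside until Section \ref{other}. In the other three, $N=R^3S/m^2$ and $M_t\to M_\infty$ almost everywhere. Moreover, by Eq.~(\ref{Mbound}),
\begin{equation}\label{dom}
|M_t|\le K/m+K|M_\infty| .
\end{equation}
Define $B(k)^2=\int_{-1}^1|M_\infty|^2d\omega$. This function is bounded in regime (i), because $\mu<1/2$, and in regime (iv). In regime (iii) it is at most $K|k|^{2/\mu-4}$. In all three cases $B$ is thus bounded for $|k|>1$ and square integrable for $|k|<1$. By dominated convergence, $M_t\to M_\infty$ in $L^2$ on every bounded set.

We claim that \textit{all the moments $\int F_\varphi^p\,d\tilde\nu$ with $p\ge2$ converge, and that $\cE(F_\varphi)$ converges to a limit which depends only on $\mu$ and $\varphi$.}

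Write $h_p=m^{-1}H_p(x/R,s/S)$ and $g_p=m^{-2}V_p(x/R,s/S)$. Equations (\ref{rec}) and (\ref{moments}) become $\int F_\varphi^p\,d\tilde\nu=p!\int V_p$ and
\begin{equation}\label{rec2}
\hat H_1=M_t\hat\varphi,\quad \hat H_p=\Big(M_t-\frac1m\Big)\hat V_p,\quad
V_p=\sum_{l=2}^p\frac{m^{2-l}}{l!}\sum_{p_1+\dots+p_l=p}H_{p_1}\cdots H_{p_l}.
\end{equation}
For each $p$, the support of $\hat H_p$ lies in a fixed ball. Suppose that $H_1,\dots,H_{p-1}$ converge in $L^2$, which is true of $H_1$. Having bounded spectra, they also converge uniformly. Then $V_p$ converges in $L^1$, and the terms with $l\ge3$ disappear. Therefore $\hat V_p$ converges uniformly, and $H_p$ converges in $L^2$. By induction all the moments converge, and the limits obey
\begin{equation}\label{rec3}
\hat H_1=M_\infty\hat\varphi,\qquad \hat H_p=M_\infty\hat V_p,\qquad V_p=\frac12\sum_{p'=1}^{p-1}H_{p'}H_{p-p'} .
\end{equation}
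This is the expansion of a Riccati equation of the kind met in \cite{ElEuch}.

It remains to check that the limiting moments do not grow too fast. Let $a_H(k)$ be the larger of the $L^1$ and $L^2$ norms of $\omega\mapsto\hat H(k,\omega)$, and let $[H]$ be the larger of the $L^1$ and $L^2$ norms of $a_H$. For a product $V=HH'$, both $\sup_\omega|\hat V|$ and $\int|\hat V|\,d\omega$ are at most $(a_H*a_{H'})(k)$. The $L^1$ and $L^\infty$ norms of this convolution are at most $[H][H']$. Since $M_\infty$ is bounded for $|\omega|>1$, the function $H''$ with Fourier transform $M_\infty\hat V$ satisfies
\begin{equation}
a_{H''}\le K(1+B)\,(a_H*a_{H'}),\qquad\text{whence}\qquad [H'']\le K[H][H'] .
\end{equation}
Thus $[H_p]\le K\sum_{p'}[H_{p'}][H_{p-p'}]$, with $[H_1]<\infty$. This is the recursion of the Catalan numbers, so $[H_p]$ grows at most exponentially. The limiting moments are therefore bounded by $p!\,K_\varphi^p$, for some constant $K_\varphi$.

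Moments with this growth determine a unique measure, and convergence of the moments then implies weak convergence (\cite{Billingsley}, Theorems 30.1 and 30.2). So the finite measures $X^2\,\tilde\nu(F_\varphi\in dX)$ converge weakly. Since $(1-\cos X)/X^2$ is bounded and continuous, the claim follows. We note for later use that
\begin{equation}\label{star}
\|F_\varphi\|_2^2\longrightarrow\|\varphi\|_*^2\equiv\int\frac{d^3k\,d\omega}{(2\pi)^4}\,|M_\infty\hat\varphi|^2 .
\end{equation}

\section{Compressed exponential relaxations}

\subsection{The regimes with a variable exponent}\label{main}

We now return to the elastic kernel, in regimes (i) and (iii). Take $\ell=\delta R$, with $0<\delta\le1$ fixed. Since $N=QtR$, Eqs.~(\ref{first}) and (\ref{split}) give
\begin{equation}\label{near}
\|F^<\|_1\le K\delta .
\end{equation}
By Eq.~(\ref{far}), the Fourier transform of $\bar f^>$ at $(k/R,\omega/S)$ is $QtR\,\hat\varphi_{\delta,t}(k,\omega)$, where
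\begin{equation}\label{phit}
\hat\varphi_{\delta,t}=-4\pi ik_1\,\sinc\Big(\frac{\omega t}{2S}\Big)\,\vartheta\Big(\frac\omega S\Big)\,\frac{e^{-\delta^2\zeta}}{\zeta},\qquad \zeta=k^2-\frac{i\omega R^2}{DS}.
\end{equation}

\subsubsection*{Existence of the limit}

In both regimes $R^2/S\to0$. We have $t/S=1$ in regime (i) and $t/S\to0$ in regime (iii). Hence $\hat\varphi_{\delta,t}$ converges pointwise to
\begin{equation}
\hat\varphi_\delta=-\frac{4\pi ik_1}{k^2}\,e^{-\delta^2k^2}\times
\begin{cases}\sinc(\omega/2)&\text{in regime (i),}\\ 1&\text{in regime (iii),}\end{cases}
\end{equation}
and $|\hat\varphi_{\delta,t}|\le|\hat\varphi_\delta|$. This is the step at which $\theta$ and $D$ drop out.

In regime (i), $\int\sinc^2(\omega/2)|\omega|^{-2\mu}d\omega$ is finite, and $\|\varphi_\delta\|_*^2=K/\delta$. In regime (iii), the integral over $\omega$ converges because $\mu>1/2$, and leaves
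\begin{equation}
\|\varphi_\delta\|_*^2=K\int_0^\infty k^{2/\mu-4}e^{-2\delta^2k^2}dk=K\delta^{3-2/\mu}\le K/\delta .
\end{equation}
The integral over $k$ converges because $\mu<2/3$.

Now apply Eq.~(\ref{second}) to $f^>-f_\varphi$, and use Eq.~(\ref{dom}). By Eq.~(\ref{split}), the fluctuations of $P$ and the term $K/m$ contribute $O(1/\delta R^2)+O(1/m^2)$ to $\|F^>-F_\varphi\|_2^2$, which tends to zero. Dominated convergence applies to the rest, so that
\begin{equation}\label{approx}
\limsup\|F^>-F_\varphi\|_2\le K\|\varphi_\delta-\varphi\|_*,\qquad \limsup\|F^>\|_2\le K\delta^{-1/2}.
\end{equation}
Together with Eqs.~(\ref{triangle}) and (\ref{near}), this gives
\begin{equation}\label{cauchy}
\limsup\Big|\sqrt{\cE(F)}-\sqrt{\cE(F_\varphi)}\Big|\le K\sqrt\delta+K\|\varphi_\delta-\varphi\|_* .
\end{equation}
Test functions are dense for the norm $\|\cdot\|_*$, because $|M_\infty|^2$ is locally integrable. The right-hand side therefore tends to zero along some sequence of pairs $(\delta,\varphi)$, which can be chosen knowing only $\mu$. Each $\cE(F_\varphi)$ converges, by Section \ref{smooth}. It follows that $\cE(F)$ converges to a finite limit $A_\mu$, which depends on $\mu$ only.

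\subsubsection*{Positivity of the prefactor}

Since $1-\cos F$ oscillates, we must still rule out $A_\mu=0$. Suppose that this were the case. Applying the above result to the wavevector $\lambda q$, we would have $\cE(\lambda F)\to0$ for every $0<\lambda<1$. These quantities are uniformly bounded, by Eqs.~(\ref{near}) and (\ref{approx}). Integrating over $\lambda$ and using $\min(1,X^2)\le K(1-\sinc X)$, we get $\int\min(1,F^2)\,d\tilde\nu\to0$. Furthermore, for every $\delta$,
\begin{equation}
\int_{|F|>1}|F|\,d\tilde\nu\le K\delta+\|F^>\|_2\;\tilde\nu(|F|>1)^{1/2},
\end{equation}
so the left-hand side also tends to zero. Consequently $\int FZ\,d\tilde\nu\to0$ for any function $Z$ of the cluster that remains bounded in both $L^2$ and $L^\infty$.

We now construct a $Z$ for which this fails. Take $\hat\varphi=-ik_1b(k,\omega)$, where $b\ge0$ is smooth, even, non-zero and supported in the unit ball. By Eq.~(\ref{second}) and dominated convergence,
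\begin{equation}
\int F^>F_\varphi\,d\tilde\nu\longrightarrow\int\frac{d^3k\,d\omega}{(2\pi)^4}\,|M_\infty|^2\,\hat\varphi_\delta\,\hat\varphi^{\,*}\ \ge\ c_0>0 .
\end{equation}
The integrand is non-negative and increases as $\delta$ decreases, so $c_0$ does not depend on $\delta\le1$. Let $Z=F_\varphi$ if $|F_\varphi|\le\delta^{-1/2}$, and $Z=0$ otherwise. Then $\|F_\varphi-Z\|_2\le\delta\|F_\varphi\|_6^3$, and
\begin{equation}
\int FZ\,d\tilde\nu\ \ge\ \int F^>F_\varphi\,d\tilde\nu-\delta^{-1/2}\|F^<\|_1-\delta\,\|F^>\|_2\,\|F_\varphi\|_6^3 .
\end{equation}
The sixth moment of $F_\varphi$ converges. The lower limit of the right-hand side is thus at least $c_0-K_\varphi\sqrt\delta$, which is positive for small $\delta$. This contradiction shows that $A_\mu>0$. With Eq.~(\ref{exact}), it completes the proof of Eqs.~(\ref{res1}) and (\ref{res3}).

\subsubsection*{Ballistic motion from instantaneous jumps}

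The same estimates explain the $qt$ scaling in regime (iii). Let $F_c$ be the phase accumulated during the first fraction $c$ of the lag $t$. Because $t/S\to0$, its rescaled far field tends to $c\,\varphi_\delta$. The far field of $F_c-cF$ therefore tends to zero in $L^2$, while its near field is at most $K\delta$ in $L^1$. Hence $\cE(\lambda(F_c-cF))\to0$ for every $\lambda$. For rare events and $t$ of the order of $t_q$, this means that
\begin{equation}
q\cdot\big[u(0,t_0+ct)-u(0,t_0)\big]-c\;q\cdot\big[u(0,t_0+t)-u(0,t_0)\big]\longrightarrow0
\end{equation}
in probability. On the scale $1/q$ the tracer moves with a constant random velocity, even when every event displaces it instantaneously.

\subsection{Other regimes}\label{other}

\subsubsection*{The Gaussian regime}

In regime (iv) the phase created by a dominant burst is small. Indeed
\begin{equation}
\eta\equiv\frac{QtR}{N}=Qt\,(1-n)^{(1-\mu)/\mu}\to0,\qquad N\eta^2=(Qt)^2\,m^{3/2-1/\mu},
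\end{equation}
and $N\eta^2/t\to\infty$ because $\mu>2/3$. Take $\ell=1$, that is $\delta=1/R$. Both integrals in Eq.~(\ref{split}) are then $O(t)$, and are negligible compared with $N\eta^2$. In particular $\cE(F^<)=o(\eta^2)$.

Since $t/S\to0$ and $R^2/S\to0$, the function (\ref{phit}) tends to $\hat\varphi_0=-4\pi ik_1/k^2$ and is dominated by its modulus. The norm $\|\varphi_0\|_*^2=K\int_0^\infty(1+k^2)^{1/\mu-2}dk$ is finite, again because $\mu>2/3$. The argument leading to Eq.~(\ref{approx}) now gives
\begin{equation}
\limsup\|F^>/\eta-F_\varphi\|_2\le K\|\varphi_0-\varphi\|_* .
\end{equation}
The fourth moment of $F_\varphi$ is bounded, so Eq.~(\ref{star}) implies $\eta^{-2}\cE(\eta F_\varphi)\to\frac12\|\varphi\|_*^2$. Using Eq.~(\ref{triangle}) and letting $\varphi\to\varphi_0$, we find $\eta^{-2}\cE(F)\to\frac12\|\varphi_0\|_*^2$. This is Eq.~(\ref{res4}), with
\begin{equation}
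A_\mu=\frac2{3\pi}\int_0^\infty dk\int_{-\infty}^\infty\frac{d\omega}{|1+k^2+(-i\omega)^\mu|^2}.
\end{equation}

\subsubsection*{The marginal case}

For $\mu=1/2$, bursts of all durations between about $t$ and $t^2$ contribute, and the recursion can be solved explicitly. Put $L=\ln t$. Now $N=R^3S/(Lm^2)$ and $\epsilon=1/(QL\sqrt t)$, so that $\ln(1/\epsilon^2)=L+O(\ln L)$. The condition on $n$ reads $m(1-n)=o(\epsilon)$. On bounded sets, Eq.~(\ref{Mbound}) gives
\begin{equation}\label{Mhalf}
|M_t|+1/m\le K\,(\epsilon^2k^4+|\omega|)^{-1/2},
\end{equation}
with $K$ depending on the set.

We use test functions $\varphi=U_0(x)b(s)$ with $\int b\,ds=1$. The recursion (\ref{rec2}) still holds, except that $\hat H_1=M_t\hat\varphi/L$. Put $\gamma_1=\hat\varphi$ and $\gamma_p=L\hat V_p$, so that $\int F_\varphi^p\,d\tilde\nu=p!\,\gamma_p(0,0)$. We claim that for $p\ge2$, uniformly in $(k,\omega)$,
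\begin{equation}\label{logs}
\gamma_p(k,\omega)=\widehat{U_0^p}(k)\Big(\frac{Y(\omega)}{2\pi}\Big)^{p-1}+o(1),\qquad Y(\omega)=\min\Big(1,\frac{\ln_+(1/|\omega|)}L\Big),
\end{equation}
where $\ln_+=\max(0,\ln)$. For $p=1$, the function $\gamma_1$ is bounded and Eq.~(\ref{logs}) holds for $|\omega|\le2/L$, which is all we shall use.

Assume the claim for all orders $p'<p$. By Eq.~(\ref{Mhalf}), the $H_{p'}$ are bounded and $\int H_{p'}^2=O(1/L)$. The terms with $l\ge3$ in Eq.~(\ref{rec2}) therefore contribute $O(1/m)$ to $\gamma_p$. The difference between $M_t$ and $M_t-1/m$ is negligible as well. We are left with
\begin{equation}\label{conv}
\gamma_p(k,\omega)=\frac1{2L}\sum_{p'=1}^{p-1}\int\frac{d^3k'd\omega'}{(2\pi)^4}\,(M_t\gamma_{p'})(k',\omega')\,(M_t\gamma_{p-p'})(k-k',\omega-\omega')+o(1),
\end{equation}
where all variables lie in a fixed bounded set. Let $\omega_*=\max(|\omega|,\epsilon^2)$. The integral splits into three parts.
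\begin{itemize}
\item The region $|\omega'|\le L\omega_*$ gives $O(\ln L)$. If $|\omega|\ge\epsilon^2$, this follows by integrating $|\omega'|^{-1/2}|\omega-\omega'|^{-1/2}$. If $|\omega|<\epsilon^2$, the Cauchy--Schwarz inequality and Eq.~(\ref{Mhalf}) bound it by a multiple of $\int\ln(1+2L/k'^4)\,d^3k'$.

\item The region $|\omega'|>L\omega_*$, $|\omega'|\ge1/L$ also gives $O(\ln L)$, since the integrand is $O(1/|\omega'|)$ there.

\item In the region $L\omega_*<|\omega'|<1/L$, Eq.~(\ref{Mt}) shows that the product of the two factors $M_t$ is $(1+o(1))/|\omega'|$. In addition $Y(\omega-\omega')=Y(\omega')+o(1)$. Both estimates are uniform.
\end{itemize}
Only the last region survives the division by $L$. Taking $Y(\omega')$ as the integration variable, we obtain
\begin{equation}
\gamma_p(k,\omega)=\widehat{U_0^p}(k)\,\frac{p-1}{2\pi}\int_0^{Y(\omega)}\Big(\frac{Y}{2\pi}\Big)^{p-2}dY+o(1),
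\end{equation}
which is Eq.~(\ref{logs}).

The limiting moments are thus $p!\,(2\pi)^{1-p}\int U_0^p\,d^3x$. They are the moments of $\xi U_0(x)/2\pi$ under the measure $2\pi e^{-\xi}d\xi\,d^3x$, with $\xi>0$, and they obey the same growth bound as in Section \ref{smooth}. Hence
\begin{equation}
\cE(F_\varphi)\longrightarrow J(U_0)\equiv2\pi\int d^3x\int_0^\infty d\xi\,e^{-\xi}\Big(1-\cos\frac{\xi U_0}{2\pi}\Big)=2\pi\int\frac{U_0^2\;d^3x}{4\pi^2+U_0^2}.
\end{equation}

We finally go back to the elastic kernel. Let $U=x_1/|x|^3$, and let $U_\delta$ have Fourier transform $-4\pi ik_1e^{-\delta^2k^2}/k^2$. Then $U_\delta$ is square integrable and $\int|U-U_\delta|\,d^3x\le K\delta$. Equations (\ref{near}) and (\ref{phit}) still hold, and Eqs.~(\ref{Mbound}), (\ref{second}) and (\ref{split}) give
\begin{equation}
\|F^>-F_\varphi\|_2^2\le\frac KL\int\frac{|\hat\varphi_{\delta,t}-\hat\varphi|^2}{\epsilon^2k^4+|\omega|}\,d^3k\,d\omega+o(1).
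\end{equation}
The frequencies $|\omega|>L^{-2}$ contribute $O(\ln L/L)$. For $|\omega|<L^{-2}$ we have $\zeta=k^2+O(1/L)$, so that for each $k\ne0$ the numerator tends uniformly to $|\hat U_\delta-\hat U_0|^2$. On this range, $L^{-1}\int d\omega/(\epsilon^2k^4+|\omega|)$ tends to $2$ and is at most $K(1+\ln_+(1/|k|))$. By dominated convergence,
\begin{equation}
\limsup\|F^>-F_\varphi\|_2^2\le K\int(U_\delta-U_0)^2\,d^3x .
\end{equation}
The functional $J$ has the same form as $\cE$, so it obeys the inequalities (\ref{triangle}), with constant multiples of the $L^1$ and $L^2$ norms in space. Letting $U_0\to U_\delta$ and then $\delta\to0$, we conclude that $\cE(F)\to J(U)$. In spherical coordinates,
\begin{equation}
J(U)=(2\pi)^2\int_{-1}^1dc\,\Big(\frac{|c|}{2\pi}\Big)^{3/2}\int_0^\infty\frac{z^2\,dz}{1+z^4}=\sqrt{2\pi}\cdot\frac45\cdot\frac{\pi}{2\sqrt2}=\frac{2\pi^{3/2}}5,
\end{equation}
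which proves Eq.~(\ref{res2}).

\section{Conclusion}

We have shown that compressed exponential relaxation requires neither slow rearrangements nor a slow elastic response. Near criticality, a cascade of contractile events contains bursts of all durations, and those that dominate at lag $t$ last at least as long as $t$. The decay is then compressed over a time window that diverges as $n\to1$, with an exponent, given by Eq.~(\ref{beta}), that covers the interval $1<\beta\le2$.

This also connects the two families of anomalous relaxation reviewed in \cite{Review}. When the waiting times (\ref{tail}) govern the hops of a single particle, they give an initial decay that is stretched, with $\beta=\mu$. When they govern the triggering of elastic events, they give a compressed decay, with $\beta=1+\mu$ for $\mu<1/2$. The familiar value $\beta=3/2$ marks the onset of ballistic scaling, at $\mu=1/2$. This is also the first passage exponent of a random walk, so it might arise if local stresses diffuse towards a threshold, but we have not derived such a mechanism.

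Some questions remain open. We have not treated the boundary value $\mu=2/3$, and we have no closed form for $A_\mu$ in regimes (i) and (iii). The model is stationary and linear, so it describes neither aging nor the exhaustion of weak sites, and the closeness of $n$ to one is an assumption. Whether a given material is in this regime could be tested by imaging individual rearrangements, measuring $n$ and $\mu$ from their correlations, and comparing Eq.~(\ref{beta}) with the exponent found by scattering.

\begin{thebibliography}{99}

\bibitem{Cip} L. Cipelletti, S. Manley, R. C. Ball, D. A. Weitz, {\it Universal aging features in the restructuring of fractal colloidal gels}, Phys. Rev. Lett. {\bf 84}, 2275 (2000).

\bibitem{Duri} A. Duri, L. Cipelletti, {\it Length scale dependence of dynamical heterogeneity in a colloidal fractal gel}, Europhys. Lett. {\bf 76}, 972 (2006).

\bibitem{Caronna} C. Caronna, Y. Chushkin, A. Madsen, A. Cupane, {\it Dynamics of nanoparticles in a supercooled liquid}, Phys. Rev. Lett. {\bf 100}, 055702 (2008).

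\bibitem{Ruta} B. Ruta et al., {\it Atomic-scale relaxation dynamics and aging in a metallic glass probed by X-ray photon correlation spectroscopy}, Phys. Rev. Lett. {\bf 109}, 165701 (2012).

\bibitem{BP} J.-P. Bouchaud, E. Pitard, {\it Anomalous dynamical light scattering in soft glassy gels}, Eur. Phys. J. E {\bf 6}, 231 (2001).

\bibitem{Review} J.-P. Bouchaud, {\it Anomalous relaxation in complex systems: from stretched to compressed exponentials}, arXiv:0705.0989.

\bibitem{Ferrero} E. E. Ferrero, K. Martens, J.-L. Barrat, {\it Relaxation in yield stress systems through elastically interacting activated events}, Phys. Rev. Lett. {\bf 113}, 248301 (2014).

\bibitem{Rodriguez} G. Rodriguez-Lopez, K. Martens, E. E. Ferrero, {\it Temperature dependence of fast relaxation processes in amorphous materials}, arXiv:2302.06471.

\bibitem{TZ} K. Trachenko, A. Zaccone, {\it Slow stretched-exponential and fast compressed-exponential relaxation from local event dynamics}, J. Phys.: Condens. Matter {\bf 33}, 315101 (2021).

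\bibitem{CW} Z. Cao, P. G. Wolynes, {\it Seismology of glasses}, arXiv:2610.19602.

\bibitem{Filiberti} Z. Filiberti, R. Piazza, S. Buzzaccaro, {\it Multiscale relaxation in aging gels: from localized plastic events to system-spanning quakes}, Phys. Rev. E {\bf 100}, 042607 (2019).

\bibitem{Castellanos} D. F. Castellanos, M. Zaiser, {\it Avalanche behavior in creep failure of disordered materials}, Phys. Rev. Lett. {\bf 121}, 125501 (2018).

\bibitem{Monthus} C. Monthus, J.-P. Bouchaud, {\it Models of traps and glass phenomenology}, J. Phys. A {\bf 29}, 3847 (1996).

\bibitem{Hawkes} A. G. Hawkes, {\it Spectra of some self-exciting and mutually exciting point processes}, Biometrika {\bf 58}, 83 (1971); A. G. Hawkes, D. Oakes, {\it A cluster process representation of a self-exciting process}, J. Appl. Probab. {\bf 11}, 493 (1974).

\bibitem{HS} A. Helmstetter, D. Sornette, {\it Diffusion of earthquake aftershock epicenters, Omori's law and generalized continuous-time random walk models}, arXiv:cond-mat/0203505.

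\bibitem{BM} P. Br\'emaud, L. Massouli\'e, {\it Hawkes branching point processes without ancestors}, J. Appl. Probab. {\bf 38}, 122 (2001).

\bibitem{JR} T. Jaisson, M. Rosenbaum, {\it Rough fractional diffusions as scaling limits of nearly unstable heavy tailed Hawkes processes}, Ann. Appl. Probab. {\bf 26}, 2860 (2016).

\bibitem{Jusselin} P. Jusselin, M. Rosenbaum, {\it No-arbitrage implies power-law market impact and rough volatility}, Math. Finance {\bf 30}, 1309 (2020).

\bibitem{ElEuch} O. El Euch, M. Rosenbaum, {\it The characteristic function of rough Heston models}, Math. Finance {\bf 29}, 3 (2019).

\bibitem{GWZ} F. Gao, Y. Wang, L. Zhu, {\it Hydrodynamic and stochastic limits of space-time Hawkes processes}, arXiv:2610.31604.

\bibitem{Pitman} E. J. G. Pitman, {\it On the behaviour of the characteristic function of a probability distribution in the neighbourhood of the origin}, J. Austral. Math. Soc. {\bf 8}, 423 (1968).

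\bibitem{Billingsley} P. Billingsley, {\it Probability and Measure}, 3rd edition (Wiley, New York, 1995).

\end{thebibliography}
\end{document}
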